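\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[A threshold for the isotropic local decoder]{A threshold for the isotropic local decoder of the four-dimensional toric code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the four-dimensional toric code, errors sit on plaquettes and are detected through the loops that bound them. Dennis, Kitaev, Landahl and Preskill proposed to remove these loops by a greedy local rule: flip a plaquette if this shortens the loops, and toss a coin if their length would not change. We prove that this decoder, run without faults, has a positive threshold. If the error rate is below a constant independent of the size $L$ of the torus, then with high probability the decoder stops in time polylogarithmic in $L$. It fails with probability at most $\exp(-L/(\log L)^C)$. The result holds for loop-like syndromes in every dimension. In particular it gives stretched exponential fixation for the three-dimensional Ising gauge theory at zero temperature. The main step is a polynomial bound, obtained without monotonicity, on the time needed to erase an arbitrary tangle of loops.
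\end{abstract}

\maketitle

\section{Introduction}

Consider a toric code whose qubits are the plaquettes of a cubic lattice, so that the checks violated by an error form a family of closed loops. Let every plaquette repeatedly inspect its four edges and flip whenever this lowers the number of violated checks, with ties decided by a fair coin. Suppose that the initial errors are random and have a small density $p$. Two questions arise.
\begin{enumerate}[i)]
\item Is there a $p_0>0$, independent of the size of the system, such that for $p\le p_0$ the encoded state is recovered with high probability?
\item If so, how long does the recovery take?
\end{enumerate}

The rule was introduced by Dennis, Kitaev, Landahl and Preskill \cite{DKLP} for the four-dimensional code, together with a heuristic argument for a threshold. It has since been studied numerically, in four dimensions in \cite{BDMT} and in three in \cite{SN}. To our knowledge question i) has remained open.

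Thresholds have been proved for other decoders. The closest one is the sweep rule of Kubica and Preskill \cite{KP}, which, like Toom's rule \cite{Toom}, pushes all loops in a preferred direction and so erodes them at linear speed. The isotropic rule has no such drift. For the related thermal dynamics, stability of the encoded information in equilibrium is proved in \cite{AHHH}, and rapid mixing of a block dynamics started from a ground state in \cite{BGL}. Neither work starts from a fixed density of errors.

In two dimensions the rule is the zero temperature Glauber dynamics of the Ising model. There i) and ii) were answered by Fontes, Schonmann and Sidoravicius \cite{FSS}, who also treat the Ising model in higher dimensions; see \cite{GS} for positive temperature in the plane. Their multiscale argument needs a bound on the lifetime of a droplet. The known bounds \cite{FSS,CMST,Lac} use attractivity to compare an arbitrary droplet with a cube. Loops in three or more dimensions have no such order. They may form a dense tangle, and they reconnect when they touch. Our main contribution is a polynomial bound on the lifetime of any such tangle, from which we answer both questions.

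\subsection{Errors and syndromes}
Let $d\ge2$ and let the lattice be $\bbZ^d$ or the torus $\bbT_L=(\bbZ/L\bbZ)^d$. Distances are measured in the sup norm. Sets of edges and sets of plaquettes are added modulo $2$. A \emph{cycle} is a set of edges with even degree at every vertex. An \emph{error} is a set $\xi$ of plaquettes, and its \emph{syndrome} is the cycle $s=\partial\xi$. We say that a random error $\xi_0$ has \emph{rate} $p$ if
\[
\bbP(A\subset\xi_0)\le p^{|A|}\qquad\text{for every finite set $A$ of plaquettes.}
\]
Independent errors of probability $p$ are an example.

For $d=4$ this describes the phase errors of the toric code. The bit errors are described in the same way on the dual lattice, and the two types are decoded separately. For $d=3$ it describes the loop-like sector of the toric code or, on the dual lattice, the Ising gauge theory.

\subsection{The decoder}
For a plaquette $Q$ let $n_Q(s)=|s\cap\partial Q|$. An \emph{update} of $Q$ flips it, that is, replaces $(\xi,s)$ by $(\xi+Q,\,s+\partial Q)$, with probability
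\[
1\quad\text{if } n_Q(s)\ge3,\qquad \tfrac12\quad\text{if } n_Q(s)=2,\qquad 0\quad\text{if } n_Q(s)\le1 .
\]
We allow two schedules.
\begin{enumerate}
\item[(C)] Every plaquette is updated at the rings of its own rate one Poisson clock.
\item[(D)] The plaquettes are divided into a fixed number $q$ of classes, and no two plaquettes of one class share an edge. In each unit of time the classes are updated one after the other.
\end{enumerate}
Schedule (C) is the zero temperature heat-bath dynamics, and (D) is the parallel version of \cite{DKLP}. Updates within a class commute, and we regard them as performed one at a time. Every update carries its own coin, so all initial conditions can be driven by the same updates. Clocks and coins are independent of $\xi_0$. We write $(\xi_t,s_t)$ for the state at time $t$. All constants depend only on $d$ and $q$.

\begin{definition}
On $\bbT_L$ the decoder \emph{succeeds} if $s_t$ is eventually empty and the remaining error is a sum of boundaries of three-dimensional cells. For $d=2$ this means that the remaining error is empty.
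\end{definition}

Such an error is a stabilizer, so success means that the encoded state is restored.

\subsection{Main results}

\begin{theorem}\label{main}
For every $d\ge2$ there exist $p_0>0$ and $C,L_0<\infty$ such that the following holds, for both schedules, whenever $\xi_0$ has rate $p\le p_0$.
\begin{enumerate}[a)]
\item On $\bbT_L$ with $L\ge L_0$, the decoder succeeds with probability at least
\[
1-\exp\bigl(-L/(\log L)^C\bigr).
\]
\item On $\bbT_L$ with $L\ge L_0$, the syndrome is empty at time $(\log L)^C$ with probability at least $1-2L^{-2}$.
\item On $\bbZ^d$, for every vertex $x$ and every $t\ge0$,
\[
\bbP\bigl(\text{$x$ lies on an edge of $s_u$ for some $u\ge t$}\bigr)\le C\exp(-t^{1/C}).
\]
In particular, almost surely every plaquette flips finitely many times.
\end{enumerate}
\end{theorem}

\subsection{Remarks}
We comment on the scope of the theorem and on its proof.

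\medskip\noindent{\bf 1.}
The decoder is assumed to work without faults. The argument of \cite{DKLP} also predicts a threshold when new errors arrive at a constant rate. We do not prove this; see Section \ref{open}.

\medskip\noindent{\bf 2.}
The proof rests on the fact that every finite cycle is erased quickly (Claim \ref{erase} below). The coin is needed for this, since without it the boundary of a $2\times2$ square never moves. It also matters that the syndrome is one-dimensional. In $\bbZ^4$, the product of two large square loops is a closed surface that contains at most two of the six faces of any three-dimensional cell. The analogous rule on such cells leaves it unchanged.

\medskip\noindent{\bf 3.}
The alternation between erasure of small clusters and finite speed of propagation of large ones is the strategy of \cite{FSS}. Hierarchical decompositions of sparse errors go back to \cite{Gacs} and were applied to quantum codes in \cite{BH}. The merging of boxes is the rectangles process of \cite{AL}. The new ingredient is Proposition \ref{poincare}, which we prove by a recursive version of the canonical path method of \cite{JS}.

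\subsection{Plan of the paper}
Section \ref{prelim} contains some elementary facts about the decoder. In Section \ref{proof} we derive Theorem \ref{main} from three claims. Section \ref{loops} is devoted to a Poincar\'e inequality for cycles of fixed length, and Section \ref{claims} to the proof of the claims. Open problems are discussed in Section \ref{open}.

\section{Some preliminaries}\label{prelim}

\subsection{Confinement in boxes}
A \emph{box} is a product of $d$ intervals of integers, of length at most $L/2$ on the torus. Its \emph{side} is its diameter. The ball of radius $r$ around $x$ is denoted by $B(x,r)$.

\begin{lemma}\label{confine}
Suppose that the vertices of a cycle lie in a union of boxes at mutual distance at least $2$. Then its part in each box is a cycle. This part stays in the box forever and is affected only by updates of plaquettes contained in the box.
\end{lemma}

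\begin{proof}
No edge or plaquette meets two of the boxes. A box that contains two edges of a plaquette contains the whole plaquette. Hence a plaquette contained in none of the boxes has at most one edge in the syndrome, and it is not flipped.
\end{proof}

\begin{lemma}\label{merge}
Let $r\ge1$. A union of at most $m$ boxes of side at most $2r$ can be covered by boxes of side at most $3mr$ at mutual distance at least $2$. If the original boxes lie in a common box, so do the new ones. On the torus we assume $3mr\le L/10$.
\end{lemma}

\begin{proof}
As long as two boxes are at distance at most $1$, replace them by the smallest box containing both. The sum over all boxes of the side plus one does not increase. Initially it is at most $m(2r+1)$.
\end{proof}

\subsection{Finite speed of propagation}
A \emph{chain} is a sequence of updates at increasing times in which consecutive plaquettes share an edge or coincide. Fix an integer $C_0\ge\max(60d,\,q+1)$.

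\begin{lemma}\label{chain}
Let $t\ge0$ and $T\ge1$ be integers.
\begin{enumerate}[a)]
\item The probability that a chain of $C_0T$ updates in $(t,t+T]$ starts at a given plaquette is at most $e^{-T}$.
\item Let two syndromes be driven by the same updates from time $t$. If they agree on an edge $e$ at time $t$ and differ on it later, then there is a chain between these two times whose last plaquette contains $e$ and whose first plaquette contains an edge on which they differ at time $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (D) a chain in $(t,t+T]$ has at most $qT$ updates. Under (C) the expected number of chains with $n=C_0T$ updates from a given plaquette is at most $(8dT)^n/n!\le e^{-n}$. This gives a). For b), an update can create a disagreement only if there was already one on the boundary of its plaquette. Follow the disagreements backwards in time. By a) this procedure almost surely terminates.
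\end{proof}

\subsection{A criterion for success}
A \emph{cluster} of $\xi_0$ is a maximal family of its plaquettes connected through common vertices. On $\bbT_L$ we call a set \emph{large} if its diameter exceeds $L/10$.

\begin{lemma}\label{success}
Let $L\ge10$. Suppose that no cluster of $\xi_0$ is large, that no connected component of $s_t$ is large at any time, and that $s_t$ is eventually empty. Then the decoder succeeds.
\end{lemma}

\begin{proof}
Call a set of plaquettes \emph{trivial} if it is a sum of boundaries of three-dimensional cells. Boxes are contractible. Hence a set of plaquettes that lies in a box and has empty boundary is trivial. Moreover, every connected cycle $c$ that is not large is the boundary of a set $F(c)$ in the smallest box containing $c$. Put
\[
\zeta_t=\xi_t+\sum_c F(c),
\]
where $c$ runs over the components of $s_t$.

Every component of $s_0$ lies in one cluster of $\xi_0$. A cluster plus the sets $F(c)$ of its components lies in a box and has empty boundary, so $\zeta_0$ is trivial. A flip of $Q$ changes only components that meet $Q$, before or after the flip. It therefore changes $\zeta_t$ by a set with empty boundary that lies in a box of side at most $L/5+1$. Thus $\zeta_t$ is always trivial, and eventually it equals $\xi_t$.
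\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Main argument}
We isolate three claims, which are proved in Section \ref{claims}. The first says that a bounded syndrome disappears in polynomial time, whatever its shape.

\begin{claim}\label{erase}
There is an integer $\gamma\ge1$ with the following property. Let $R\ge2$ and $t\ge0$ be integers, and let $B$ be a box of side at most $R$. With probability at least $1-e^{-R}$, the updates in $B$ during $(t,t+R^\gamma]$ turn every cycle contained in $B$ into the empty cycle.
\end{claim}

Set $\alpha=2\gamma+1$ and fix a large integer $r_0$. For $k\ge0$ define
\[
r_{k+1}=r_k^\alpha,\qquad R_k=3r_k^2,\qquad T_k=R_k^\gamma,\qquad b_k=\lfloor r_{k+1}/3\rfloor .
\]
Define also $t_0=0$, $t_{k+1}=t_k+T_k$, and
\[
\rho_0=e^{-1}r_1^{-d},\qquad \rho_{k+1}=2e^{-r_k}.
\]
We take $r_0$ so large that, for all $k$,
\begin{equation}\label{scales}
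b_k\ge4(C_0T_k+R_k),\qquad t_k\le r_k,\qquad r_{k+1}^d\,\rho_k\le e^{-1}.
\end{equation}
A few similar requirements on $r_0$ appear below. Finally we put $p_0=\rho_0/(2d(d-1))$.

A set of vertices is \emph{$r$-separated} if its points are at mutual distance greater than $r$. We define random sets of vertices $D_0,D_1,\dots$, meant to contain the syndrome at times $t_0,t_1,\dots$. On the torus $D_k$ is defined only when $r_k\le L/2$. Let $D_0$ be the set of corners of the plaquettes of $\xi_0$. A vertex $x$ belongs to $D_{k+1}$ if at least one of the following occurs.
\begin{enumerate}[(i)]
\item The set $D_k\cap B(x,b_k)$ contains an $r_k$-separated set of $r_k$ points.
\item For some box in $B(x,b_k)$ of side at most $R_k$, the updates during $(t_k,t_{k+1}]$ fail to erase some cycle contained in that box.
\item There is a chain of $C_0T_k$ updates inside $B(x,b_k)$ during $(t_k,t_{k+1}]$.
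\end{enumerate}

\begin{claim}\label{sparse}
If $p\le p_0$, then $\bbP(A\subset D_k)\le\rho_k^{|A|}$ for every finite $r_k$-separated set $A$.
\end{claim}

\begin{claim}\label{step}
All vertices of $s_{t_k}$ lie in $D_k$. If $x\notin D_{k+1}$, then throughout $[t_k,t_{k+1}]$ the component of the syndrome at $x$ has diameter at most $R_k$. If in addition $B(x,b_k)$ does not meet $D_k$, then $x$ lies on no edge of the syndrome during this interval.
\end{claim}

\subsection{Conclusion on the torus}
Let $k\ge1$ be the smallest index with $r_{k-1}\ge(d+2)\log L$. For large $L$,
\begin{equation}\label{level}
r_k\le\bigl((d+2)\log L\bigr)^{\alpha^2},\qquad L^d\rho_k\le2L^{-2}.
\end{equation}
By Claim \ref{sparse}, $D_k$ is empty with probability at least $1-2L^{-2}$. In that case $s_{t_k}$ is empty by Claim \ref{step}, and no further flip occurs. Since $t_k\le r_k$, part b) follows.

For part a) we exclude two events.

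The first is that for some $j\le k$ the set $D_j$ contains a nearest neighbor path whose endpoints are at distance greater than $L/10$. Given such a path, let $x_0$ be its first vertex, and let $x_{i+1}$ be the vertex that follows its last visit to $B(x_i,r_j)$. This defines points $x_0,\dots,x_n$, where $n=\lfloor L/(10(r_j+1))\rfloor$. They are $r_j$-separated, and consecutive ones are at distance $r_j+1$. By Claim \ref{sparse} and \eqref{scales}, the probability that such points exist in $D_j$ is at most
\[
L^d\bigl((2r_j+3)^d\rho_j\bigr)^n\le L^de^{-n}.
\]

The second event is that $D_k$ contains an $r_k$-separated set of $m=\lfloor L/(30r_k)\rfloor$ points. Its probability is at most $(L^d\rho_k)^m\le e^{-m}$. By \eqref{level}, the two events together have probability at most $\exp(-L/(\log L)^C)$ for large $L$.

Suppose that neither event occurs. No cluster of $\xi_0$ is large, because its vertices lie in $D_0$. Let $j<k$. By Claim \ref{step}, a large component of the syndrome during $[t_j,t_{j+1}]$ would have all its vertices in $D_{j+1}$, and this has been excluded.

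Next, a maximal $r_k$-separated subset of $D_k$ has fewer than $m$ points, so $D_k$ is covered by fewer than $m$ balls of radius $r_k$. By Lemmas \ref{merge} and \ref{confine}, after time $t_k$ the syndrome is confined to separate boxes of side at most $L/10$. Claim \ref{erase}, applied to successive time intervals, shows that it vanishes almost surely. Lemma \ref{success} completes the proof of a).

\subsection{Conclusion on the infinite lattice}
Let $j\ge1$. By Claims \ref{sparse} and \ref{step}, the probability that $x$ lies on an edge of the syndrome at some time in $[t_j,t_{j+1}]$ is at most
\[
\rho_{j+1}+r_{j+1}^d\rho_j\le e^{-r_{j-1}/2},
\]
provided $r_0$ is large. If $t\in[t_k,t_{k+1})$ with $k\ge1$, then $t\le r_{k+1}=r_{k-1}^{\alpha^2}$. Summing over $j\ge k$ bounds the probability in c) by $2\exp(-t^{1/\alpha^2}/2)$. Times $t<t_1$ are covered by enlarging $C$. \qed

\section{A Poincar\'e inequality for loops}\label{loops}

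\subsection{The dynamics at fixed length}
Fix a box $B$ of side at most $R$, where $R\ge2$, and let $M$ and $N$ be its numbers of edges and plaquettes. Let $\Omega$ be the set of cycles in $B$ with a given positive number of edges. We equip functions on $\Omega$ with the norm $\|f\|^2=\sum_s f(s)^2$. For a plaquette $Q$ of $B$ define
\[
\Pi_Qf(s)=
\begin{cases}
f(s)&\text{if } n_Q(s)\le1,\\
\tfrac12\bigl(f(s)+f(s+\partial Q)\bigr)&\text{if } n_Q(s)=2,\\
0&\text{if } n_Q(s)\ge3 .
\end{cases}
\]
This is the kernel of an update of $Q$, killed when the length drops. Since $n_Q(s+\partial Q)=4-n_Q(s)$, it is an orthogonal projection. The associated Dirichlet form is $\cE(f)=\sum_Q\|f-\Pi_Qf\|^2$, that is,
\begin{equation}\label{form}
\cE(f)=\frac14\sum_{s,Q:\;n_Q(s)=2}\bigl(f(s)-f(s+\partial Q)\bigr)^2
+\sum_{s,Q:\;n_Q(s)\ge3}f(s)^2 .
\end{equation}

\begin{proposition}\label{poincare}
There is $\gamma_1=\gamma_1(d)$ such that $\|f\|^2\le R^{\gamma_1}\cE(f)$ for all $B$, $\Omega$ and $f$ as above.
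\end{proposition}

The proof occupies the rest of the section. A cycle must turn back somewhere, and we flatten such a turn by flipping one plaquette after another. This operation can be undone uniquely, except where the displaced strand touches other strands. Many contacts would make it far from injective. However, many contacts also create a shorter turn, to which we then pass. A randomized choice of the moment of passing keeps the total loss polynomial.

\subsection{Hooks and slides}
A \emph{hook} of length $m\ge1$ in $s$ is a path
\[
w_0,\ v_0,\ v_1,\ \dots,\ v_m,\ w_m
\]
of edges of $s$ with the following properties. For some unit vector $a$ of the lattice, $w_0=v_0-a$ and $w_m=v_m-a$. The path $v_0,\dots,v_m$ is self-avoiding, and its steps are orthogonal to $a$. The oriented edge $(w_0,v_0)$ is the \emph{root} of the hook, and $v_0$ is its \emph{tip}. A \emph{trail} is a path with distinct edges.

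\begin{lemma}\label{hook}
If $s$ contains a trail of $m+2$ edges whose first and last steps are opposite, then it contains a hook of length at most $m$ whose tip is an inner vertex of the trail.
\end{lemma}

\begin{proof}
Let $a$ be the first step. Among the steps equal to $\pm a$, choose two consecutive ones such that the first is $a$ and the second is $-a$. The part of the trail between them is orthogonal to $a$. Its endpoints are distinct, because the two chosen edges are distinct. Erasing the loops of this part gives a hook.
\end{proof}

Every $s\in\Omega$ contains a closed trail, whose steps add up to zero. It therefore contains a hook of length at most $M$. Let $X_n$ be the set of pairs $(s,e)$ such that $s\in\Omega$ and $e$ is the root of a hook in $s$ of length at most $2^n$. Set
\[
S_n=\sum_{(s,e)\in X_n}f(s)^2 .
\]
Then $\|f\|^2\le S_n$ as soon as $2^n\ge M$. We shall prove that for some $K=K(d)$ and all $n\ge0$,
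\begin{equation}\label{recursion}
S_n\le\sum_{h=1}^nK^hS_{n-h}+K^{n+1}\cE(f).
\end{equation}
By induction this gives $S_n\le2^nK^{n+1}\cE(f)$. Taking $M\le2^n<2M$ and using $M\le d(R+1)^d$ then proves the proposition.

Fix $n$ and write $\ell=2^n$. For every $(s,e)\in X_n$ choose one hook with root $e$ and length $m\le\ell$. Put $w_i=v_i-a$ for all $i$. Let $Q_i$ be the plaquette with corners $v_{i-1},v_i,w_i,w_{i-1}$, which lies in $B$. Define
\[
s^{(j)}=s+\partial Q_1+\dots+\partial Q_j .
\]
Let $J$ be the first $j\ge0$ with $n_{Q_{j+1}}(s^{(j)})\ge3$.

The cycle $s^{(0)}=s$ contains the two edges $w_0v_0$ and $v_0v_1$ of $Q_1$. If these are its only edges in $Q_1$, the flip replaces them by $w_0w_1$ and $w_1v_1$, and the same situation arises at $Q_2$. At $Q_m$ the third edge $v_mw_m$ is also present. Hence $J<m$, and the \emph{slide} $s^{(0)},\dots,s^{(J)}$ consists of flips with $n_Q=2$. For $1\le j\le J$ we obtain $s^{(j)}$ from $s$ by deleting the path $w_0,v_0,\dots,v_j$ and adding the path $w_0,\dots,w_j,v_j$. No edge of the added path belongs to $s$. We call $(w_j,v_j)$ the \emph{front} of $s^{(j)}$.

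An index $i\in\{1,\dots,J\}$ is a \emph{contact} if $w_i$ lies on an edge of $s$. No deleted edge contains such a $w_i$. Therefore, for $1\le i\le j\le J$, the degree of $w_i$ in $s^{(j)}$ is larger than two exactly when $i$ is a contact.

\begin{lemma}\label{back}
Fix a cycle $s'$, an oriented edge, and $\kappa\ge0$. There are at most $\ell(2d)^\kappa$ triples $(s,e,j)$ such that $s^{(j)}=s'$, the front is the given edge, and $[1,j]$ contains at most $\kappa$ contacts.
\end{lemma}

\begin{proof}
The front determines $a$ and $w_j$. There are at most $\ell$ values of $j$. Follow the path $w_j,\dots,w_0$ in $s'$. The next edge is forced at a vertex of degree two, and there are at most $2d$ choices at each contact. The path determines $Q_1,\dots,Q_j$, and hence $s$ and $e$.
\end{proof}

\begin{lemma}\label{short}
Suppose that an interval of length $u$ in $(-\infty,j]$ contains more than $2d$ contacts, where $j\le J$. Then $s^{(j)}$ has a hook of length at most $u$ whose tip is one of $w_1,\dots,w_j$.
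\end{lemma}

\begin{proof}
For two of these contacts $i<i'$, edges of $s$ leave $w_i$ and $w_{i'}$ in the same direction $a'$. These two edges are distinct, they belong to $s^{(j)}$, and they are not on the added path. Apply Lemma \ref{hook} to the trail $w_i+a',\,w_i,\dots,w_{i'},\,w_{i'}+a'$.
\end{proof}

\subsection{Where to stop the slide}
Write $\ell_h=2^{n-h}$ and set $j_0=0$. For $h\ge1$ let $j_h$ be the smallest $j\le J$ such that $[j-\ell_h,j]$ contains more than $2d$ contacts, with $j_h=\infty$ if there is none. The sequence $j_h$ is nondecreasing, and it is infinite when $\ell_h<2d$. Let $h=h(s,e)$ be the smallest index with
\[
j_{h+1}>j_h+\ell_h .
\]
Then $j_h<\infty$ and $h\le n$. Put $j^*=\min(j_h+\ell_h,\,J)$.

We first bound the number of contacts in $[1,j^*]$. This interval is the union of the intervals $(j_g,j_{g+1}]$ with $g<h$ and of $(j_h,j^*]$. The one with index $g\le h$ has length at most $\ell_g$. Apart from its right endpoint, it is covered by two intervals of length $\ell_{g+1}$ that end before $j_{g+1}$. It therefore contains at most $4d+1$ contacts. Thus $[1,j^*]$ contains at most
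\[
\kappa_h=(4d+1)(h+1)
\]
contacts.

By the Cauchy--Schwarz inequality, for every $j\le j^*$,
\begin{equation}\label{cs}
f(s)^2\le2f(s^{(j)})^2+2\ell\sum_{i=1}^{j^*}\bigl(f(s^{(i)})-f(s^{(i-1)})\bigr)^2 .
\end{equation}
We use this in one of two ways.
\begin{enumerate}[(A)]
\item If $j^*=J$, we take $j=J$.
\item If $j^*<J$, then $j^*=j_h+\ell_h$, and $h\ge1$ because $J<\ell$. We average \eqref{cs} over the $\ell_h$ integers $j\in(j_h,j^*]$. For each of them Lemma \ref{short} gives an edge $e'$ with $(s^{(j)},e')\in X_{n-h}$, whose tip is one of $w_1,\dots,w_j$.
\end{enumerate}

\subsection{Proof of the recursion}
We sum the resulting inequalities over $(s,e)\in X_n$.

A squared difference in \eqref{cs} is four times the term of \eqref{form} indexed by $(s^{(i)},Q_i)$. In case (A), $f(s^{(J)})^2$ is the term indexed by $(s^{(J)},Q_{J+1})$. In both situations the front is one of the eight oriented edges of the plaquette. By Lemma \ref{back}, each term of \eqref{form} is used at most $8\ell(2d)^{\kappa_n}$ times. These contributions add up to at most
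\begin{equation}\label{first}
80\,\ell^2(2d)^{\kappa_n}\,\cE(f).
\end{equation}

It remains to sum the terms $2\ell_h^{-1}f(s^{(j)})^2$ of case (B). Fix $h\ge1$ and $(s',e')\in X_{n-h}$. We count the triples $(s,e,j)$ with $h(s,e)=h$ that produce this pair. There are $2d$ choices for $a$. Starting at the tip of $e'$, follow the added path forwards until its first step equal to $a$, which is the front. A choice is needed only at the first step and at contacts. Hence there are at most $(2d)^{\kappa_h+2}$ possible fronts in all. By Lemma \ref{back} the number of triples is at most $\ell(2d)^{2\kappa_h+2}$. Since $\ell/\ell_h=2^h$, the contribution of this value of $h$ is at most
\begin{equation}\label{second}
2^{h+1}(2d)^{2\kappa_h+2}\,S_{n-h}.
\end{equation}
As $\kappa_h$ is linear in $h$, the bounds \eqref{first} and \eqref{second} give \eqref{recursion} for a suitable $K=K(d)$. This proves Proposition \ref{poincare}. \qed

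\section{Proof of Claims 1--3}\label{claims}

\noindent{\bf Claim \ref{erase}.}
We keep the notation of Section \ref{loops} and put $\lambda=R^{-\gamma_1}$. We may assume $N\ge1$, since otherwise $B$ contains no nonempty cycle. By Lemma \ref{confine} a cycle in $B$ stays in $B$, and its length never increases. Let $P_\tau$ be the kernel of the evolution on $\Omega$ over an integer time $\tau$, killed when the length drops. We first show that
\begin{equation}\label{norm}
\|P_\tau\|\le\exp\bigl(-\lambda\tau/(2N^2)\bigr).
\end{equation}

Under (C), $P_\tau=\exp(\tau\sum_Q(\Pi_Q-I))$. Proposition \ref{poincare} gives the stronger bound $e^{-\lambda\tau}$.

Under (D), $P_1$ is a product of the $N$ projections $\Pi_Q$, and we use a standard estimate for such products (compare \cite{AAV}). Let $f_0=f$, and let $f_i=\Pi_{Q_i}f_{i-1}$, where $Q_1,\dots,Q_N$ lists the plaquettes in the order in which the projections act. Then
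\[
\delta:=\|f\|^2-\|P_1f\|^2=\sum_{i=1}^N\|f_i-f_{i-1}\|^2 .
\]
Since $f_i$ is in the range of $\Pi_{Q_i}$, we have $\|f-\Pi_{Q_i}f\|^2\le\|f-f_i\|^2\le N\delta$. Thus $\lambda\|f\|^2\le\cE(f)\le N^2\delta$, and \eqref{norm} follows.

The probability that a given $s\in\Omega$ keeps its length for time $\tau$ is
\[
(P_\tau\mathbf 1)(s)\le\|P_\tau\|\,|\Omega|^{1/2}\le2^M\|P_\tau\| .
\]
Take $\tau=\lceil2N^2\lambda^{-1}(3M+R)\rceil$, and consider $M$ consecutive time intervals of length $\tau$. There are at most $2^M$ cycles in $B$. So the probability that, in one of these intervals, the updates fail to shorten some nonempty cycle is at most $M4^Me^{-3M-R}\le e^{-R}$. Outside this event every cycle in $B$ is erased within time $M\tau$. Finally, $M\tau\le R^\gamma$ for a suitable integer $\gamma=\gamma(d)$. \qed

\medskip\noindent{\bf Claim \ref{sparse}.}
Every vertex is a corner of $2d(d-1)$ plaquettes, and no plaquette contains two points of an $r_0$-separated set. This gives the case $k=0$.

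Assume the claim for $k$. By Claim \ref{erase} and Lemma \ref{chain}, the probability that (ii) or (iii) occurs at a given $x$ is at most
\[
r_{k+1}^{2d}\,e^{-R_k}+d^2r_{k+1}^d\,e^{-T_k}\le e^{-r_k},
\]
provided $r_0$ is large. Let $A$ be $r_{k+1}$-separated. The balls $B(x,b_k)$ with $x\in A$ are at mutual distance greater than $r_k$. Hence the events ``(ii) or (iii) occurs at $x$'' are independent for $x\in A$. They are also independent of $D_k$, which is determined by $\xi_0$ and the updates up to time $t_k$.

If (i) occurs at every point of $A'\subset A$, the corresponding separated sets together form an $r_k$-separated subset of $D_k$ with $r_k|A'|$ points. A union bound over these sets and \eqref{scales} show that this has probability at most
\[
(r_{k+1}^d\rho_k)^{r_k|A'|}\le e^{-r_k|A'|}.
\]
Summing over $A'$ gives $\bbP(A\subset D_{k+1})\le(2e^{-r_k})^{|A|}$. \qed

\medskip\noindent{\bf Claim \ref{step}.}
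The vertices of $s_0$ lie in $D_0$. Assume that those of $s_{t_k}$ lie in $D_k$, and let $x\notin D_{k+1}$. We drop the index $k$ from $b_k$, $r_k$, $R_k$ and $T_k$.

Since (i) fails, $D_k\cap B(x,b)$ is covered by fewer than $r$ balls of radius $r$. Intersect these balls with $B(x,b)$ and apply Lemma \ref{merge}. We obtain boxes in $B(x,b)$, of side at most $R$ and at mutual distance at least $2$, that cover $D_k\cap B(x,b)$. Keep only those that meet $B(x,b/2)$. By \eqref{scales} they lie in $B(x,b-1)$. Consequently, an edge of $s_{t_k}$ with one endpoint in a kept box has both endpoints in it. The edges of $s_{t_k}$ in the kept boxes thus form a cycle $s'$, and $s'$ agrees with $s_{t_k}$ on all edges that meet $B(x,b/2)$.

Let $s'_t$ be the evolution of $s'$ from time $t_k$ under the same updates. By Lemma \ref{confine} it stays in the kept boxes. Since (ii) fails, it is empty at time $t_{k+1}$.

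Suppose that $s_t$ and $s'_t$ differ on an edge meeting $B(x,R)$ at some time $t\in[t_k,t_{k+1}]$. By Lemma \ref{chain} there is then a chain that ends at this edge and has more than $b/2-R\ge C_0T$ updates. Its last $C_0T$ updates lie in $B(x,R+C_0T)\subset B(x,b)$. This is impossible because (iii) fails.

Hence $s_t$ and $s'_t$ have the same component at $x$ throughout the interval. This component has diameter at most $R$, and it has no edge at time $t_{k+1}$. In particular all vertices of $s_{t_{k+1}}$ lie in $D_{k+1}$, which closes the induction. If $B(x,b)$ does not meet $D_k$, then $s'$ is empty, and the last assertion follows. \qed

\section{Open problems}\label{open}

The main question left open concerns a decoder that is itself faulty. If new errors arrive at a small constant rate, a loop of size $R$ meets many of them before it can shrink. The length is then no longer monotone, and Lemma \ref{confine} fails. The same obstacles arise for the heat-bath dynamics at a fixed positive temperature started from a fixed density of errors. We expect a threshold in both cases.

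Our constants are also far from optimal. By analogy with the Ising model \cite{CMST,Lac}, a cycle in a box of side $R$ should disappear in time $R^{2+o(1)}$, whereas the exponent $\gamma$ obtained above is large and grows with $d$. The value of $p_0$ is correspondingly tiny, and it would be interesting to prove a bound of practical size.

\end{document}
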